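\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\er}{\mathbb R}
\newcommand{\en}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dom}{\operatorname{Dom}}

\begin{document}

\title[Semi-Eberlein compacta and their retracts]{Characterization of (semi-)Eberlein compacta without retractions, and the retract problem}
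\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correa, C\'uth and Somaglia characterized semi-Eberlein compacta by a retractional skeleton which is shrinking on a dense set invariant under all directed limits of the retractions. We prove that the invariance is superfluous in every weight, and that the maps need be neither retractions nor compatible with each other. The same argument characterizes Eberlein and Gul'ko compacta. We also construct a retract of a semi-Eberlein compact space which has no retractional skeleton. This answers a question of Kubi\'s and Leiderman, and shows that Valdivia compacta are not stable under retracts and that $1$-Plichko spaces are not stable under $1$-complemented subspaces.
\end{abstract}

\maketitle

\section{Introduction}

A compact space $K$ is \emph{Eberlein} if it embeds into $c_0(I)\subset\er^I$ for some set $I$. It is \emph{semi-Eberlein} \cite{KL} if some embedding of $K$ into $\er^I$ sends a dense set into $c_0(I)$, and \emph{Valdivia} if some embedding sends a dense set into the set $\Sigma(I)$ of countably supported functions. Kubi\'s and Michalewski \cite{KM} gave a coordinate-free description of the last class: its members are the compacta with a commutative retractional skeleton. Smaller classes correspond to skeletons which converge in a stronger sense. This idea, called shrinkingness, was introduced for Banach spaces by Fabian and Montesinos \cite{FM} and transferred to compact spaces by Correa, C\'uth and Somaglia \cite{CCS}.

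According to \cite[Theorem B]{CCS}, $K$ is semi-Eberlein if and only if it has a retractional skeleton $\fs=(r_s)_{s\in\Gamma}$ and a dense subset $D$ of the induced set such that
\begin{enumerate}[label=(\alph*)]
\item $\fs$ is $\A$-shrinking with respect to $D$ for some bounded set $\A\subset\C(K)$ separating the points of $K$, and
\item $\lim_{s\in\Gamma'}r_s(x)\in D$ whenever $x\in D$ and $\Gamma'\subset\Gamma$ is up-directed.
\end{enumerate}
There is also a version of (a) in terms of countable covers of the ball $B_{\C(K)}$, and the case $D=K$ describes Eberlein compacta \cite[Theorem A]{CCS}. Condition (b) is what allows the induction on weight in \cite{CCS} to proceed. For spaces of weight $\omega_1$ it is known to be unnecessary, see Correa, Russo and Somaglia \cite[Proposition 2.5]{CRS}. We know of no earlier result removing it in larger weights.

Our main theorem removes (b) in every weight, together with all the algebraic axioms of a skeleton. By a \emph{preskeleton} we mean a net of continuous maps $K\to K$ with metrizable ranges which is pointwise continuous along increasing sequences of indices and converges pointwise to the identity. Nothing is assumed about compositions of these maps. The precise notions are in Definitions~\ref{def:pre} and~\ref{def:shr}.

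\begin{thmx}\label{thm:A}
For a dense subset $D$ of a compact space $K$ the following are equivalent.
\begin{enumerate}
\item\label{A1} There is a homeomorphic embedding $h:K\to[-1,1]^I$ with $h[D]\subset c_0(I)$.
\item\label{A2} Some commutative retractional skeleton on $K$ is $\A$-shrinking with respect to $D$, for some bounded set $\A\subset\C(K)$ separating the points of $K$.
\item\label{A3} There are a preskeleton $\ft$ on $K$ and a set $\A\subset\C(K)$ separating the points of $K$ such that, for every $\varepsilon>0$, $\A$ is a countable union of bounded sets $\B$ for which $\ft$ is $(\B,\varepsilon)$-shrinking with respect to $D$.
\item\label{A4} There are a preskeleton $\ft$ on $K$ and closed sets $C_n\subset K\times K$, $n\in\en$, whose intersection is the diagonal, such that $\ft$ is $C_n$-shrinking at $x$ for all $x\in D$ and $n\in\en$.
\end{enumerate}
Thus $K$ is semi-Eberlein if and only if these conditions hold for some dense set $D$, and Eberlein if and only if they hold for $D=K$.
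\end{thmx}

Each of the skeleton conditions in \cite[Theorems A and B]{CCS} and in \cite[Proposition 2.5]{CRS} is a special case of \eqref{A3}.

If the sets $C_n$ which work at $x$ may depend on $x$, we arrive at \emph{Gul'ko compacta}, that is, those $K$ for which $\C(K)$ is a Va\v s\'ak space. The closest earlier result is the description of Va\v s\'ak spaces by projectional skeletons in \cite{CCS2}.

\begin{thmx}\label{thm:B}
A compact space $K$ is Gul'ko if and only if there are a preskeleton $\ft$ on $K$ and a countable family $\F$ of closed subsets of $K\times K$ such that, for every $x\in K$, the set $\bigcap\{C\in\F\colon \ft\text{ is $C$-shrinking at }x\}$ is contained in the diagonal.
\end{thmx}

Preskeletons pass to retracts. One might therefore hope that Theorem~\ref{thm:A} gives a positive answer to the first part of \cite[Question 6.6]{KL}, left open in \cite{CCS}: is every retract of a semi-Eberlein compact space semi-Eberlein? It does so when the retract has densely many isolated points. In general the answer is negative.

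\begin{thmx}\label{thm:C}\leavevmode
\begin{enumerate}
\item\label{C1} A retract of a semi-Eberlein compact space is semi-Eberlein if it has a dense set of isolated points.
\item\label{C2} There is a semi-Eberlein compact space $K$ of weight $\omega_2$ with a retract $L$ such that neither $L$ nor $(B_{\C(L)^*},w^*)$ has a dense subspace of countable tightness. In particular, $L$ has no retractional skeleton and is not Valdivia. Moreover, $\C(L)$ is not $1$-Plichko, although it is isometric to a $1$-complemented subspace of the $1$-Plichko space $\C(K)$.
\item\label{C3} There is a semi-Eberlein compact space of weight $2^\omega$ with a retract which is Valdivia but not semi-Eberlein.
\end{enumerate}
\end{thmx}

Part \eqref{C2} also settles the question of whether retracts of Valdivia compacta are Valdivia, considered in \cite{KM}, and the question of whether $1$-complemented subspaces of $1$-Plichko spaces are $1$-Plichko, which goes back to Kalenda \cite{K00} (see the introduction of \cite{Ku07}). Both have positive answers in weight, respectively density, $\omega_1$ \cite{KM,Ku07}. So the cardinal $\omega_2$ is the least possible.

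The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the results we quote. In Section~\ref{sec:models} we turn a shrinking preskeleton into a retractional skeleton and obtain a Valdivia embedding. In Section~\ref{sec:char} we prove Theorems~\ref{thm:A} and~\ref{thm:B}. The main step is Theorem~\ref{thm:colour}, where induction on the weight of the space is replaced by a colouring of the set of coordinates. Section~\ref{sec:retracts} contains the proof of Theorem~\ref{thm:C}. In Section~\ref{sec:questions} we answer one more question from \cite{CCS} and list some open problems.

\section{Notation and preliminary results}\label{sec:prelim}

Compact spaces are Hausdorff, $\en=\{1,2,\dots\}$, and $\Delta_K$ is the diagonal of $K\times K$. We write $1_A$ for the characteristic function of $A$, and $\pi_i$ for the $i$-th coordinate function on a subset of $\er^I$. Applying $t\mapsto t/(1+|t|)$ to each coordinate shows that $\er^I$ may be replaced by $[-1,1]^I$ in the definitions above. Increasing sequences need not be strictly increasing, and up-directed sets are nonempty. A partially ordered set is \emph{$\sigma$-complete} if its increasing sequences have suprema. Results of \cite{CCS} are numbered as in its arXiv version.

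\begin{defin}\label{def:pre}
A \emph{preskeleton} on a compact space $K$ is a family $\ft=(T_s)_{s\in\Gamma}$ of continuous maps $K\to K$, indexed by an up-directed $\sigma$-complete partially ordered set, such that
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} every $T_s[K]$ is metrizable;
\item\label{P2} $T_{s_k}(x)\to T_s(x)$ whenever $x\in K$ and $(s_k)$ is increasing with supremum $s$;
\item\label{P3} $\lim_{s\in\Gamma}T_s(x)=x$ for every $x\in K$.
\end{enumerate}
It is a \emph{retractional skeleton} if in addition $T_s=T_s\circ T_t=T_t\circ T_s$ for $s\le t$. In that case $D(\ft):=\bigcup_sT_s[K]$ is its \emph{induced set}, and $\ft$ is \emph{commutative} if any two of its maps commute.
\end{defin}

\begin{remark}\label{rem:retract}
If $(T_s)_{s\in\Gamma}$ is a preskeleton on $K$ and $\varphi$ is a retraction of $K$ onto $L\subset K$, then $(\varphi\circ T_s|_L)_{s\in\Gamma}$ is a preskeleton on $L$. Hence the space $L$ of Theorem~\ref{thm:C}\eqref{C2} has a preskeleton but no retractional skeleton.
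\end{remark}

\begin{defin}\label{def:shr}
Let $\ft=(T_s)_{s\in\Gamma}$ be a preskeleton on $K$. Below, $(s_k)$ ranges over all increasing sequences in $\Gamma$, and $s=\sup_ks_k$.
\begin{enumerate}[label=(\roman*)]
\item For a bounded set $\A\subset\C(K)$ put $\rho_\A(y,z)=\sup_{f\in\A}|f(y)-f(z)|$. We say that $\ft$ is \emph{$(\A,\varepsilon)$-shrinking with respect to $D\subset K$} if $\limsup_k\rho_\A(T_{s_k}(x),T_s(x))\le\varepsilon$ for all $x\in D$ and all $(s_k)$. If this holds for every $\varepsilon>0$, then $\ft$ is \emph{$\A$-shrinking with respect to $D$}.
\item For a closed set $C\subset K\times K$, we say that $\ft$ is \emph{$C$-shrinking at $x$} if for every $(s_k)$ we have $(T_{s_k}(x),T_s(x))\in C$ for all but finitely many $k$.
\item For a countable family $\F$ of closed subsets of $K\times K$, let $\F(x)$ consist of those $C\in\F$ for which $\ft$ is $C$-shrinking at $x$. The point $x$ is \emph{$(\ft,\F)$-regular} if $\bigcap\F(x)\subset\Delta_K$.
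\end{enumerate}
\end{defin}

For skeletons, (i) is \cite[Definition 28]{CCS}. The passage from metrics to closed subsets of the square is similar to Arvanitakis' passage from Radon--Nikod\'ym to quasi-Radon--Nikod\'ym compacta \cite{A02}.

Enlarging $\F$ preserves regularity, so we always assume that $\F$ contains $K\times K$ and is closed under finite intersections. The same is then true of $\F(x)$. For $f\in\C(K)$ put
\[
\osc(f,C)=\sup\{|f(y)-f(z)|\colon (y,z)\in C\},
\]
where $\sup\emptyset=0$. If $x$ is $(\ft,\F)$-regular, then by compactness every open neighbourhood of $\Delta_K$ contains a member of $\F(x)$. Hence
\begin{equation}\label{eq:osc}
\inf_{C\in\F(x)}\osc(f,C)=0\qquad\text{for every }f\in\C(K).
\end{equation}

We shall use three known results.

\begin{fact}\label{fact:skel}
Let $\fs=(r_s)_{s\in\Gamma}$ be a retractional skeleton on a compact space $K$.
\begin{enumerate}[label=(\alph*)]
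\item\label{Fa} {\rm\cite[Theorem 32]{Ku09}} The dense set $D(\fs)$ has countable tightness.
\item\label{Fb} {\rm\cite[Lemma 2]{CCS}} For every up-directed $\Gamma'\subset\Gamma$, the limit $R_{\Gamma'}(x)=\lim_{s\in\Gamma'}r_s(x)$ exists for all $x\in K$, and $R_{\Gamma'}$ is continuous.
\item\label{Fc} {\rm\cite[Theorem D]{CCS}} If every $R_{\Gamma'}$ maps $D(\fs)$ into itself, then some homeomorphic embedding of $K$ into a cube $[-1,1]^I$ sends $D(\fs)$ into $\Sigma(I)$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 24]{CCS}}]\label{fact:coord}
Let $K\subset[-1,1]^I$ be compact with $K\cap\Sigma(I)$ dense in $K$. Let $\Gamma$ consist of the countable sets $A\subset I$ such that $x\cdot1_A\in K$ for all $x\in K$, ordered by inclusion. Then $\Gamma$ is closed under unions of increasing sequences, and the maps $x\mapsto x\cdot1_A$, $A\in\Gamma$, form a commutative retractional skeleton inducing $K\cap\Sigma(I)$.
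\end{fact}

We call it the \emph{coordinate skeleton}. Note that if the sets $A_k$ increase to $A$, and $\{j\in J\colon|x(j)|>\varepsilon\}$ is finite for some $J\subset I$, then
\begin{equation}\label{eq:coord}
\sup_{j\in J}\big|(x\cdot1_{A_k})(j)-(x\cdot1_A)(j)\big|\le\varepsilon\qquad\text{for all large }k.
\end{equation}

\begin{fact}[{\cite{S84,M87}; see \cite[Theorem 10]{FGMZ}}]\label{fact:gulko}
A compact space is Gul'ko if and only if it is homeomorphic to a set $K\subset[-1,1]^I\cap\Sigma(I)$ for which there is a countable family $\J$ of subsets of $I$ with the following property: for all $x\in K$, $i\in I$ and $\varepsilon>0$ there is $J\in\J$ such that $i\in J$ and $\{j\in J\colon|x(j)|>\varepsilon\}$ is finite.
\end{fact}

The next lemma adapts a Cauchy-type argument from \cite[Proposition 20]{FM} and \cite[Lemmas 31 and 34]{CCS}.

\begin{lemma}\label{lem:stab}
Let $\ft=(T_s)_{s\in\Gamma}$ be a preskeleton on $K$ and let $x$ be $(\ft,\F)$-regular.
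\begin{enumerate}[label=(\alph*)]
\item\label{Sa} For every up-directed $\Gamma'\subset\Gamma$ there is $t\in\Gamma$ with $\lim_{s\in\Gamma'}T_s(x)=T_t(x)$.
\item\label{Sb} There is $t\in\Gamma$ such that $T_s(x)=x$ for all $s\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Sa}: We claim that for each $C\in\F(x)$ there is $s_C\in\Gamma'$ such that
\begin{equation}\label{eq:cauchy}
|f(T_s(x))-f(T_{s_C}(x))|\le2\osc(f,C),\qquad f\in\C(K),\ s\in\Gamma',\ s\ge s_C.
\end{equation}
Otherwise we find recursively an increasing sequence $(s_k)$ in $\Gamma'$ and functions $f_k$ with $|f_k(T_{s_{k+1}}(x))-f_k(T_{s_k}(x))|>2\osc(f_k,C)$. Put $s=\sup_ks_k$. For large $k$ both $(T_{s_k}(x),T_s(x))$ and $(T_{s_{k+1}}(x),T_s(x))$ belong to $C$, which contradicts the triangle inequality.

As $\F(x)$ is countable, there is an increasing sequence $(t_k)$ in $\Gamma'$ such that each $s_C$ lies below some $t_k$. Put $t=\sup_kt_k\in\Gamma$. By \ref{P2}, the inequality in \eqref{eq:cauchy} holds also with $t$ in place of $s$. Therefore
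\begin{equation}\label{eq:four}
|f(T_s(x))-f(T_t(x))|\le4\osc(f,C),\qquad f\in\C(K),\ s\in\Gamma',\ s\ge s_C,
\end{equation}
and \ref{Sa} follows from \eqref{eq:osc}.

\ref{Sb}: Take $\Gamma'=\Gamma$ above. Then $T_t(x)=x$ by \ref{P3}. If $s\ge t$, then \eqref{eq:four} holds for all $C\in\F(x)$, so $T_s(x)=T_t(x)$ by \eqref{eq:osc}.
\end{proof}

\section{Retractions associated to elementary submodels}\label{sec:models}

In this section we recover the missing axioms of a skeleton. Obtaining retractions from countable models is a well-known technique, see \cite{B91,KM,Ku09} and \cite[Section 3]{CCS}. What we need to observe is that these retractions already occur among the maps of the preskeleton.

\begin{convention}
Given a preskeleton $\ft=(T_s)_{s\in\Gamma}$ on $K$ and a set $D\subset K$, we fix a sufficiently large regular cardinal $\theta$. We denote by $\M$ the set of all countable elementary submodels of $(H(\theta),\in)$ which have $K$, its topology, $\C(K)$, $(\Gamma,\le)$, $\ft$ and $D$ as elements. Finitely many further parameters may be added to this list; if $K\subset[-1,1]^I$, we add $I$.
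\end{convention}

Every countable subset of $H(\theta)$ is contained in a member of $\M$, and $\M$ is closed under unions of increasing sequences. So $(\M,\subset)$ is up-directed and $\sigma$-complete. A countable set which belongs to $M\in\M$ is a subset of $M$. The set $\Gamma\cap M$ is countable and up-directed, so it has an increasing cofinal sequence. Hence we may define
\[
s_M:=\sup(\Gamma\cap M),\qquad r_M:=T_{s_M}.
\]

\begin{prop}\label{prop:models}
Suppose that $D$ is dense in $K$ and that for each $x\in D$ there is $t\in\Gamma$ with $T_s(x)=x$ for all $s\ge t$. Then the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{Ma} For $M\in\M$, the map $r_M$ is a retraction onto $\overline{D\cap M}$, and $f\circ r_M=f$ for all $f\in\C(K)\cap M$.
\item\label{Mb} The family $(r_M)_{M\in\M}$ is a retractional skeleton. It is $C$-shrinking at $x$ whenever $\ft$ is.
\item\label{Mc} If $K\subset[-1,1]^I$ and $D\subset\Sigma(I)$, then $r_M(x)=x\cdot1_{I\cap M}$ for all $x\in K$ and $M\in\M$.
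\end{enumerate}
\end{prop}

\begin{proof}
\ref{Ma}: Write $x\sim_My$ if $f(x)=f(y)$ for all $f\in\C(K)\cap M$. Let $s\in\Gamma\cap M$. By \ref{P1} and elementarity, some countable set $G\in M$ of continuous functions on $K$ separates the points of $T_s[K]$. Since $g\circ T_s\in M$ for $g\in G$, the relation $x\sim_My$ implies $T_s(x)=T_s(y)$. Applying \ref{P2} to a cofinal increasing sequence in $\Gamma\cap M$, we get
\begin{equation}\label{eq:sim}
x\sim_My\ \Longrightarrow\ r_M(x)=r_M(y).
\end{equation}
If $x\in D\cap M$, the index $t$ from the assumption can be found in $M$, so $r_M(x)=x$. By continuity, $r_M$ is the identity on $\overline{D\cap M}$.

Now let $x\in K$. Given $f_1,\dots,f_n\in\C(K)\cap M$ and open rational intervals $V_j\ni f_j(x)$, the nonempty open set $\bigcap_jf_j^{-1}[V_j]$ belongs to $M$ and meets $D$. Hence it meets $D\cap M$. By compactness there is $y\in\overline{D\cap M}$ with $y\sim_Mx$. Then $r_M(x)=r_M(y)=y$ by \eqref{eq:sim}, which proves \ref{Ma}.

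\ref{Mb}: The map $M\mapsto s_M$ is monotone and has cofinal range. If $(M_k)$ is increasing with union $M$, then $\{s_{M_k}\colon k\in\en\}$ and $\Gamma\cap M$ have the same upper bounds, so $s_M=\sup_ks_{M_k}$. Thus \ref{P1}--\ref{P3} and $C$-shrinkingness at $x$ pass from $\ft$ to $(r_M)_{M\in\M}$. Let $M\subset N$. Then $r_N\circ r_M=r_M$, because $\overline{D\cap M}\subset\overline{D\cap N}$. Moreover $r_N(x)\sim_Mx$ by \ref{Ma}, so $r_M\circ r_N=r_M$ by \eqref{eq:sim}.

\ref{Mc}: For $i\in I\cap M$ we have $\pi_i\in M$, so $r_M(x)(i)=x(i)$. The support of a point of $D\cap M$ is a countable element of $M$, hence a subset of $M$. Therefore all points of $\overline{D\cap M}$ vanish on $I\setminus M$.
\end{proof}

\begin{prop}\label{prop:valdivia}
Let $\ft$ be a preskeleton on $K$ and let $D$ be a dense set of $(\ft,\F)$-regular points. Then some homeomorphic embedding of $K$ into a cube $[-1,1]^I$ sends $D$ into $\Sigma(I)$.
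\end{prop}

\begin{proof}
By Lemma~\ref{lem:stab}\ref{Sb} and Proposition~\ref{prop:models}, $\fs=(r_M)_{M\in\M}$ is a retractional skeleton and the points of $D$ are $(\fs,\F)$-regular. The induced set $E=\bigcup_{M\in\M}\overline{D\cap M}$ contains $D$, and it contains the closure of each of its countable subsets.

Let $\M'\subset\M$ be up-directed and let $R=R_{\M'}$ be the continuous map from Fact~\ref{fact:skel}\ref{Fb}. Lemma~\ref{lem:stab}\ref{Sa}, applied to $\fs$, gives $R[D]\subset E$. Hence
\[
R\big[\overline{D\cap M}\big]\subset\overline{R[D\cap M]}\subset E\qquad\text{for every }M\in\M.
\]
Thus $R[E]\subset E$, and Fact~\ref{fact:skel}\ref{Fc} applies.
\end{proof}

\section{Characterization of (semi-)Eberlein and Gul'ko compacta}\label{sec:char}

To pass from $\Sigma(I)$ to $c_0$ we decompose the set of coordinates, as in Farmaki's description of Eberlein compacta \cite{F87}. In \cite[Proposition 35]{CCS} such a decomposition is built by applying an inductive hypothesis to retracts of smaller weight, and this requires the retractions to preserve $D$. We carry out the induction in a statement which mentions neither $K$ nor $D$. It is of a standard kind and may well be folklore.

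\begin{lemma}\label{lem:colour}
Let $I$ be a set and let $H$ assign a countable subset of $I$ to each nonempty finite subset of $I$. Then there is $c:I\to\en$ such that every infinite set on which $c$ is constant contains distinct points $i_0,i_1,\dots$ with
\[
i_k\notin H(\{i_0,\dots,i_{k-1}\})\qquad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
We use induction on $\kappa=|I|$. If $I$ is countable, let $c$ be one-to-one. Otherwise enumerate $I$ in type $\kappa$. For $\alpha<\kappa$ let $I_\alpha$ be the least set which contains the first $\alpha$ points and contains $H(F)$ for each of its nonempty finite subsets $F$. These sets form a continuous increasing chain with union $I$, with $I_0=\emptyset$ and $|I_\alpha|\le\max(|\alpha|,\omega)<\kappa$. So the sets $J_\alpha=I_{\alpha+1}\setminus I_\alpha$ partition $I$. Define $c$ on $J_\alpha$ by applying the inductive hypothesis to $J_\alpha$ and the map $F\mapsto H(F)\cap J_\alpha$.

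Let $c$ be constant on an infinite set $X$. If some $X\cap J_\alpha$ is infinite, the inductive hypothesis provides the sequence. Otherwise there are $\alpha_0<\alpha_1<\cdots$ and points $i_k\in X\cap J_{\alpha_k}$. Then $H(\{i_0,\dots,i_{k-1}\})\subset I_{\alpha_k}$, while $i_k\notin I_{\alpha_k}$.
\end{proof}

\begin{thm}\label{thm:colour}
Let $\ft$ be a preskeleton on a compact space $K\subset[-1,1]^I$ and let $D\subset K\cap\Sigma(I)$ be a dense set of $(\ft,\F)$-regular points. Then there is $c:I\to\en$ with the following property. If $x\in K$, $C\subset K\times K$ is closed and $\ft$ is $C$-shrinking at $x$, then for each $m\in\en$ the set
\[
S(x,C,m):=\{i\in I\colon c(i)=m\text{ and }|x(i)|>\osc(\pi_i,C)\}
\]
is finite.
\end{thm}

\begin{proof}
Proposition~\ref{prop:models} applies by Lemma~\ref{lem:stab}\ref{Sb}. By recursion on $|F|$, choose for every finite $F\subset I$ a model $M(F)\in\M$ such that $F\subset M(F)$ and $M(G)\subset M(F)$ for $G\subset F$. Let $c$ be given by Lemma~\ref{lem:colour} for $H(F)=I\cap M(F)$.

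Suppose that $S(x,C,m)$ is infinite, and take in it a sequence $(i_k)$ as in that lemma. The models $M_k=M(\{i_0,\dots,i_{k-1}\})$ increase to some $M\in\M$, and $i_k\in M\setminus M_k$ for $k\ge1$. By Proposition~\ref{prop:models}\ref{Mc},
\[
|\pi_{i_k}(r_{M_k}(x))-\pi_{i_k}(r_M(x))|=|x(i_k)|>\osc(\pi_{i_k},C).
\]
So $(r_{M_k}(x),r_M(x))\notin C$ for all $k\ge1$, contrary to Proposition~\ref{prop:models}\ref{Mb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\eqref{A1}$\Rightarrow$\eqref{A2}: As in \cite[Lemma 33]{CCS}, identify $K$ with $h[K]$, take the coordinate skeleton and $\A=\{\pi_i\colon i\in I\}$, and use \eqref{eq:coord} with $J=I$.

\eqref{A2}$\Rightarrow$\eqref{A3} is trivial.

\eqref{A3}$\Rightarrow$\eqref{A4}: For $m\in\en$ write $\A=\bigcup_n\B_{m,n}$, where $\ft$ is $(\B_{m,n},1/m)$-shrinking with respect to $D$. The sets $C_{m,n}=\{(y,z)\colon\rho_{\B_{m,n}}(y,z)\le2/m\}$ are closed, and $\ft$ is $C_{m,n}$-shrinking at every point of $D$. Their intersection is $\Delta_K$, since $\A$ separates points.

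\eqref{A4}$\Rightarrow$\eqref{A1}: We may assume that $K\times K=C_1\supset C_2\supset\cdots$. All points of $D$ are $(\ft,\F)$-regular for $\F=\{C_n\colon n\in\en\}$. By Proposition~\ref{prop:valdivia} we may assume that $K\subset[-1,1]^I$ and $D\subset\Sigma(I)$. Let $c$ be as in Theorem~\ref{thm:colour}. For $i\in I$ and $k\in\en$, use \eqref{eq:osc} to choose $n(i,k)\in\en$ with $\osc(\pi_i,C_{n(i,k)})\le1/k$.

We finish with the truncation used in \cite[Theorem 10]{FGMZ} and \cite[Proposition 36]{CCS}. Put $\tau_k(t)=\operatorname{sgn}(t)\max(|t|-1/k,0)$ and define a continuous map $h:K\to[-1,1]^{I\times\en}$ by
\[
h(x)(i,k)=\frac{\tau_k(x(i))}{k\,c(i)\,n(i,k)}.
\]
It is one-to-one, because $\tau_k(t)\to t$ for every $t$. Let $x\in D$ and $\varepsilon>0$. If $|h(x)(i,k)|>\varepsilon$, then the integers $k$, $m=c(i)$ and $n=n(i,k)$ are smaller than $1/\varepsilon$. Also $|x(i)|>1/k\ge\osc(\pi_i,C_n)$, so $i$ belongs to the finite set $S(x,C_n,m)$. This leaves finitely many pairs $(i,k)$. Hence $h(x)\in c_0(I\times\en)$.
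\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K$ and $\J$ be as in Fact~\ref{fact:gulko}, and let $\ft$ be the coordinate skeleton. Let $\F$ be generated by the closed sets
\[
C_{J,k}=\{(y,z)\in K\times K\colon|y(j)-z(j)|\le1/k\text{ for all }j\in J\},\qquad J\in\J,\ k\in\en.
\]
Given $x\in K$ and distinct $y,z\in K$, pick $i$ and $k$ with $|y(i)-z(i)|>1/k$. Then pick $J\in\J$ containing $i$ such that $\{j\in J\colon|x(j)|>1/k\}$ is finite. By \eqref{eq:coord} we have $C_{J,k}\in\F(x)$, and $(y,z)\notin C_{J,k}$. So $x$ is $(\ft,\F)$-regular.

Conversely, suppose that all points of $K$ are $(\ft,\F)$-regular. By Proposition~\ref{prop:valdivia} we may assume that $K\subset[-1,1]^I\cap\Sigma(I)$. Take $c$ from Theorem~\ref{thm:colour}, and let $\J$ consist of the sets
\[
J(C,m,k)=\{i\in I\colon c(i)=m,\ \osc(\pi_i,C)\le1/k\},\qquad C\in\F,\ m,k\in\en.
\]
Given $x\in K$, $i\in I$ and $k\in\en$, by \eqref{eq:osc} there is $C\in\F(x)$ with $i\in J:=J(C,c(i),k)$. The set $\{j\in J\colon|x(j)|>1/k\}$ is contained in $S(x,C,c(i))$, so it is finite. By Fact~\ref{fact:gulko}, $K$ is Gul'ko.
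\end{proof}

\section{Applications to retracts of semi-Eberlein compacta}\label{sec:retracts}

The three subsections correspond to the three parts of Theorem~\ref{thm:C}.

\subsection{Retracts with densely many isolated points}

Here we apply Theorem~\ref{thm:A} to the preskeleton of Remark~\ref{rem:retract}.

\begin{proof}[Proof of Theorem~\ref{thm:C}\eqref{C1}]
Let $K\subset[-1,1]^I$ be compact with $D_0=K\cap c_0(I)$ dense. Let $\varphi$ be a retraction of $K$ onto $L$, and suppose that the set $D$ of isolated points of $L$ is dense in $L$. Put $D'=D_0\cap\varphi^{-1}[D]$ and $K'=\overline{D'}$. The fibres of $\varphi$ over points of $D$ are open, so $\varphi[D']=D$.

Apply Proposition~\ref{prop:models} to the coordinate skeletons of $K$ and $K'$, with the dense sets $D_0$ and $D'$, and with all the objects above among the parameters. For $M\in\M$, the map $r_M(y)=y\cdot1_{I\cap M}$ is a retraction of $K$ and sends $K'$ onto $\overline{D'\cap M}$. Moreover,
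\begin{equation}\label{eq:phi}
f(\varphi(r_M(y)))=f(\varphi(y)),\qquad y\in K,\ f\in\C(L)\cap M,
\end{equation}
because $f\circ\varphi\in M$. The maps $Q_M=\varphi\circ r_M|_L$ form a preskeleton on $L$.

For $x\in D\cap M$, \eqref{eq:phi} with $y=x$ and $f=1_{\{x\}}$ gives $Q_M(x)=x$. Hence $Q_M$ is the identity on $\overline{D\cap M}$. Let $y\in K'$. Then $\varphi(r_M(y))\in\overline{D\cap M}$, and by \eqref{eq:phi} this point agrees with $\varphi(y)$ on $I\cap M$. Therefore
\[
Q_M(\varphi(y))=Q_M(\varphi(r_M(y)))=\varphi(r_M(y)).
\]
Put $B_n=\{(y,z)\in K\times K\colon\|y-z\|_\infty\le1/n\}$ and $C_n=(\varphi\times\varphi)[B_n]$. The sets $B_n$ are compact and decrease to $\Delta_K$, so the sets $C_n$ are compact and decrease to $\Delta_L$. By the last display and \eqref{eq:coord}, $(Q_M)_{M\in\M}$ is $C_n$-shrinking at each point of $\varphi[D']=D$. By Theorem~\ref{thm:A}, $L$ is semi-Eberlein.
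\end{proof}

\subsection{A retract with no retractional skeleton}

We identify sets with their characteristic functions. For an uncountable cardinal $\kappa$, let $K_\kappa\subset2^{\kappa\times\kappa}\times2^{\kappa\times\omega}$ consist of all pairs $(R,u)$ such that
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $R$ is a reflexive linear order on the set $\dom R=\{\alpha<\kappa\colon(\alpha,\alpha)\in R\}$;
\item\label{K2} if $(\alpha,n)\in u$, then $\alpha\in\dom R$ and $\alpha$ has at most $n$ predecessors in $R$.
\end{enumerate}
Here $\beta$ is a \emph{predecessor} of $\alpha$ if $(\beta,\alpha)\in R$. A failure of \ref{K1} or \ref{K2} is witnessed by finitely many coordinates, so $K_\kappa$ is compact. Consider its closed subspace
\[
L_\kappa=\{(R,u)\in K_\kappa\colon\dom R=\kappa\}
\]
and the sets
\[
W_{\beta,\alpha}=\{(R,u)\in L_\kappa\colon(\beta,\alpha)\in R\},\qquad
U_{\alpha,n}=\{(R,u)\in L_\kappa\colon(\alpha,n)\in u\},
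\]
which are clopen in $L_\kappa$. Put $U_\alpha=\bigcup_{n\in\omega}U_{\alpha,n}$. For $\alpha\ne\beta$, the sets $W_{\alpha,\beta}$ and $W_{\beta,\alpha}$ partition $L_\kappa$. By \ref{K2},
\begin{equation}\label{eq:order}
\text{each point of $U_{\alpha,n}$ lies in $W_{\beta,\alpha}$ for at most $n$ ordinals $\beta$.}
\end{equation}

For $R$ as in \ref{K1}, let $R^+$ be the linear order on $\kappa$ which begins with $(\dom R,R)$ and continues with the remaining ordinals in \emph{decreasing} order. Put $\varphi(R,u)=(R^+,u)$.

\begin{lemma}\label{lem:basic}
The space $K_\kappa$ is semi-Eberlein of weight $\kappa$, and $\varphi$ is a retraction of $K_\kappa$ onto $L_\kappa$. Every $U_\alpha$ is open and dense in $L_\kappa$.
\end{lemma}

\begin{proof}
For $z=(R,u)\in K_\kappa$, a finite set $F\subset\kappa$ and $m\in\omega$, the point
\[
z_{F,m}=\big(R\cap(F\times F),\ u\cap(F\times m)\big)
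\]
belongs to $K_\kappa$ and has finite support. These points converge to $z$ as $F$ and $m$ grow, so $K_\kappa$ is semi-Eberlein. Its weight is at most $\kappa$. It is equal to $\kappa$, because the conditions $(\alpha,1)\in u$, $\alpha<\kappa$, define pairwise disjoint nonempty open sets.

Elements of $\dom R$ have the same predecessors in $R$ and in $R^+$. So $\varphi$ maps $K_\kappa$ into $L_\kappa$, and it is the identity on $L_\kappa$. Whether $(\alpha,\beta)\in R^+$ depends only on the coordinates $(\alpha,\beta)$, $(\alpha,\alpha)$ and $(\beta,\beta)$ of $R$. Thus $\varphi$ is continuous.

Finally, let $z\in L_\kappa$, let $F$ be a finite set containing $\alpha$, and let $m\ge|F|$. Adding $(\alpha,m)$ to the second component of $z_{F,m}$ gives a point $y\in K_\kappa$. Then $\varphi(y)$ belongs to $U_\alpha$ and agrees with $z$ on the coordinates from $F\times F$ and $F\times m$. So $U_\alpha$ is dense.
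\end{proof}

\begin{lemma}\label{lem:tight}
Let $X$ be a topological space and $q:X\to L_\kappa$ a continuous map such that $q^{-1}[U_\alpha]$ is dense for every $\alpha<\kappa$. Let $E$ be a dense subspace of $X$ of countable tightness. If $p\in E$ and $q(p)=(R,u)$, then every $\alpha<\kappa$ has only countably many predecessors in $R$.
\end{lemma}

\begin{proof}
The set $E\cap q^{-1}[U_\alpha]$ is dense, so it has a countable subset $S$ with $p\in\overline S$. If $(\beta,\alpha)\in R$, then $q^{-1}[W_{\beta,\alpha}]$ is a neighbourhood of $p$, and so it meets $S$. By \eqref{eq:order}, this happens for only countably many $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\eqref{C2}]
Let $K=K_{\omega_2}$ and $L=L_{\omega_2}$. We use the simplest case of the free set theorem:
\begin{enumerate}[label=$(*)$]
\item If $P(\alpha)\subset\omega_2$ is countable for each $\alpha<\omega_2$, then there are distinct $\alpha,\beta$ with $\alpha\notin P(\beta)$ and $\beta\notin P(\alpha)$.
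\end{enumerate}
Indeed, take $\beta\in\omega_2$ outside $\omega_1\cup\bigcup_{\alpha<\omega_1}P(\alpha)$, and then $\alpha\in\omega_1\setminus P(\beta)$.

By $(*)$, every linear order on $\omega_2$ has an element with uncountably many predecessors. Lemma~\ref{lem:tight}, applied to the identity of $L$, now shows that $L$ has no dense subspace of countable tightness. By Facts~\ref{fact:skel}\ref{Fa} and~\ref{fact:coord}, $L$ has no retractional skeleton and is not Valdivia.

Next let $B=(B_{\C(L)^*},w^*)$, regarded as a set of Radon measures, and put
\[
O_\alpha=\{\nu\in B\colon|\nu|(U_\alpha)>3/4\}.
\]
This set is open, because $|\nu|(U_\alpha)=\sup\{\nu(f)\colon f\in\C(L),\ |f|\le1_{U_\alpha}\}$. It is also dense. Indeed, by the bipolar theorem, the measures $\nu\in B$ carried by finite subsets of $U_\alpha$ are dense in $B$. Given such a $\nu$ and finitely many continuous functions, the infinite set $U_\alpha$ contains distinct points $y,z$, outside the support of $\nu$, at which these functions differ as little as we wish. Then $\nu+\frac12(1-\|\nu\|)(\delta_y-\delta_z)$ belongs to $O_\alpha$ and approximates $\nu$.

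Let $\nu\in O_\alpha$. By \eqref{eq:order}, $\sum_\beta|\nu|(U_{\alpha,n}\cap W_{\beta,\alpha})\le n$ for each $n$. So for all but countably many $\beta$ we have $|\nu|(U_\alpha\cap W_{\beta,\alpha})=0$, and hence $|\nu(W_{\beta,\alpha})|<1/4$.

Suppose that $E\subset B$ is dense and has countable tightness. Pick $\mu\in E$ with $\mu(L)>1/2$. For each $\alpha$, the measure $\mu$ lies in the closure of a countable subset of $E\cap O_\alpha$. As the sets $W_{\beta,\alpha}$ are clopen, it follows that
\[
P(\alpha)=\{\beta<\omega_2\colon|\mu(W_{\beta,\alpha})|>1/4\}
\]
is countable. For $\alpha,\beta$ as in $(*)$ we get $\mu(L)=\mu(W_{\alpha,\beta})+\mu(W_{\beta,\alpha})\le1/2$, a contradiction.

Finally, the space of continuous functions on a Valdivia compact space is $1$-Plichko, and the dual ball of a $1$-Plichko space is Valdivia, see \cite{K00}. So $\C(K)$ is $1$-Plichko and $\C(L)$ is not. The operator $f\mapsto f\circ\varphi$ is a norm-one projection on $\C(K)$ whose range is isometric to $\C(L)$.
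\end{proof}

\subsection{A Valdivia retract which is not semi-Eberlein}

For $\kappa=\omega_1$, Lemma~\ref{lem:tight} gives no contradiction. It does force the retraction $r_M$ to put the ordinals from $M$ before all the others. We attach clopen sets on which this is incompatible with shrinkingness.

Let $\Xi$ be the set of all countable sets $\xi$ of pairs $(a,b)$ with $a<b<\omega_1$, such that no ordinal occurs in two different pairs from $\xi$. Then $|\Xi|=2^\omega$. Let $K^*\subset K_{\omega_1}\times2^\Xi$ consist of the triples $(R,u,w)$ such that $|w|\le1$ and
\begin{equation}\label{eq:pairs}
(a,b)\in\xi\in w\ \Longrightarrow\ (b,a)\in R\ \text{ or }\ \{a,b\}\cap\dom R=\emptyset.
\end{equation}
Failures are again witnessed by finitely many coordinates, so $K^*$ is compact. Put $L^*=K^*\cap(L_{\omega_1}\times2^\Xi)$, and let $q:L^*\to L_{\omega_1}$ be the projection.

\begin{lemma}\label{lem:star}
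The space $K^*$ is semi-Eberlein of weight $2^\omega$, and $L^*$ is a Valdivia retract of $K^*$. Every $q^{-1}[U_\alpha]$ is dense in $L^*$. For every $\xi\in\Xi$, the set $V_\xi=\{(R,u,w)\in L^*\colon w=\{\xi\}\}$ is nonempty and open in $L^*$.
\end{lemma}

\begin{proof}
If $a<b$ both lie outside $\dom R$, then $(b,a)\in R^+$. Hence $(z,w)\mapsto(\varphi(z),w)$ is a retraction of $K^*$ onto $L^*$. It sends $(\emptyset,\emptyset,\{\xi\})$ into $V_\xi$. The conditions $\xi\in w$ define pairwise disjoint nonempty open sets, which also gives the weight.

Let $(z,w)\in K^*$. Every finite subset of $\omega_1$ is contained in a finite set $F$ which, for each pair $(a,b)\in\bigcup w$, contains either both of $a,b$ or neither. For such $F$ we have $(z_{F,m},w)\in K^*$. Using only these sets $F$ in the proof of Lemma~\ref{lem:basic}, we see that the finitely supported points are dense in $K^*$ and that $q^{-1}[U_\alpha]$ is dense in $L^*$.

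A linear order $R$ on $\omega_1$ is determined by its set of inversions $\operatorname{inv}R=\{(\beta,\alpha)\in R\colon\alpha<\beta\}$. So $(R,u,w)\mapsto(\operatorname{inv}R,u,w)$ embeds $L^*$ into a Cantor cube. Let $(R,u,w)\in L^*$, and let $\delta<\omega_1$ exceed all the ordinals occurring in pairs from $\bigcup w$. Let $R_\delta$ be the order which begins with $R\cap(\delta\times\delta)$ and continues with $\omega_1\setminus\delta$ in \emph{increasing} order. The points $(R_\delta,u\cap(\delta\times\omega),w)$ belong to $L^*$ and converge to $(R,u,w)$ as $\delta\to\omega_1$. Their images have countable supports, so $L^*$ is Valdivia.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\eqref{C3}]
By Lemma~\ref{lem:star}, it remains to show that $L^*$ is not semi-Eberlein. Suppose that it is. Take a dense set $D\subset L^*$, a preskeleton and a decreasing sequence $(C_n)$ satisfying \eqref{A1} and \eqref{A4} of Theorem~\ref{thm:A}. Let $(r_M)_{M\in\M}$ be the skeleton from Proposition~\ref{prop:models}. By Fact~\ref{fact:skel}\ref{Fa}, $D$ has countable tightness. Denote by $e_{a,b}\in\C(L^*)$ the characteristic function of $q^{-1}[W_{a,b}]$. We claim that
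\begin{equation}\label{eq:forced}
e_{a,b}\circ r_M=1\qquad\text{whenever }M\in\M,\ a\in\omega_1\cap M,\ b\in\omega_1\setminus M.
\end{equation}
Indeed, let $p=(R,u,w)\in D\cap M$. The set of predecessors of $a$ in $R$ belongs to $M$, and it is countable by Lemma~\ref{lem:tight}. So it is contained in $M$ and omits $b$. Thus $e_{a,b}(p)=1$, and \eqref{eq:forced} follows because $r_M[L^*]=\overline{D\cap M}$.

By recursion on $\eta<\omega_1$ choose, in this order,
\begin{itemize}
\item an ordinal $a_\eta<\omega_1$ greater than all $b_\zeta$, $\zeta<\eta$;
\item a model $M_\eta\in\M$ with $M_\eta\supset\{a_\eta\}\cup\bigcup_{\zeta<\eta}(M_\zeta\cup\{b_\zeta\})$;
\item an ordinal $b_\eta\in\omega_1\setminus M_\eta$ greater than $a_\eta$.
\end{itemize}
Put $f_\eta=e_{a_\eta,b_\eta}$. By \eqref{eq:osc}, for each $\eta$ there is $n$ with $\osc(f_\eta,C_n)<1$. Fix $\eta_0<\eta_1<\cdots$ for which the same $n$ works. Put $\xi=\{(a_{\eta_k},b_{\eta_k})\colon k\in\omega\}\in\Xi$ and $M=\bigcup_kM_{\eta_k}\in\M$, and pick $x\in D\cap V_\xi$.

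By \eqref{eq:pairs}, $f_{\eta_k}(x)=0$ for all $k$. Since $f_{\eta_k}\in M$, also $f_{\eta_k}(r_M(x))=0$. On the other hand, $f_{\eta_k}(r_{M_{\eta_k}}(x))=1$ by \eqref{eq:forced}. Hence $(r_{M_{\eta_k}}(x),r_M(x))\notin C_n$ for all $k$. This contradicts Proposition~\ref{prop:models}\ref{Mb}.
\end{proof}

\section{Open questions and remarks}\label{sec:questions}

In Theorem~\ref{thm:colour} the regular points are required to lie in $\Sigma(I)$. In \cite[Question 47]{CCS} it is asked whether a decomposition of the coordinates exists for every Valdivia embedding of a semi-Eberlein space. Precisely, let $K\subset[-1,1]^I$ be semi-Eberlein with $K\cap\Sigma(I)$ dense. Is there a dense set $D\subset K\cap\Sigma(I)$ such that, for each $\varepsilon>0$, $I$ is a countable union of sets $I_n$ with $\{i\in I_n\colon|x(i)|>\varepsilon\}$ finite for all $x\in D$ and all $n$? The answer is negative.

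\begin{example}
Let $I$ be the disjoint union of two copies of $\omega_1$. Let $K\subset2^I$ be the compact set of all pairs $(x,w)$ of subsets of $\omega_1$ such that $|w|\le1$, and $[0,\alpha)\subset x$ if $w=\{\alpha\}$. Each $(x,w)\in K$ is the limit of the points $(x\cap\delta,w)$, which lie in $K\cap\Sigma(I)$ for large $\delta<\omega_1$. The homeomorphism $(x,w)\mapsto(\omega_1\setminus x,w)$ maps $K$ onto a family of subsets of $I$ which is closed under taking subsets. Finite sets are dense in such a family, so $K$ is semi-Eberlein.

If $I=\bigcup_nI_n$, then for some $n$ and some $\alpha<\omega_1$ the set $I_n$ contains an infinite subset of the interval $[0,\alpha)$ of the first copy. Every dense subset of $K$ has a point with $w=\{\alpha\}$, and such a point equals $1$ at infinitely many coordinates from $I_n$.
\end{example}

Under the continuum hypothesis, the space in Theorem~\ref{thm:C}\eqref{C3} has the least possible weight.

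\begin{question}
Is there, in ZFC, a semi-Eberlein compact space of weight $\omega_1$ with a retract which is not semi-Eberlein?
\end{question}

Open images of semi-Eberlein compacta are semi-Eberlein when they have densely many $G_\delta$ points \cite[Theorem C]{CCS}. Our proof of Theorem~\ref{thm:C}\eqref{C1} does not reach this generality, because the fibre over a $G_\delta$ point may miss $c_0(I)$.

\begin{question}
Is a retract of a semi-Eberlein compact space semi-Eberlein if it has a dense set of $G_\delta$ points?
\end{question}

Finally, the Banach space part of Theorem~\ref{thm:C}\eqref{C2} concerns the given norm. It does not decide whether complemented subspaces of Plichko spaces are Plichko.

\begin{thebibliography}{99}

\bibitem{A02} A. D. Arvanitakis, \emph{Some remarks on Radon--Nikod\'ym compact spaces}, Fund. Math. 172 (2002), 41--60.

\bibitem{B91} I. Bandlow, \emph{A characterization of Corson-compact spaces}, Comment. Math. Univ. Carolin. 32 (1991), 545--550.

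\bibitem{CCS} C. Correa, M. C\'uth and J. Somaglia, \emph{Characterization of (semi-)Eberlein compacta using retractional skeletons}, Studia Math. 263 (2022), 159--198; arXiv:2009.07902.

\bibitem{CCS2} C. Correa, M. C\'uth and J. Somaglia, \emph{Characterizations of weakly $\mathcal K$-analytic and Va\v s\'ak spaces using projectional skeletons and separable PRI}, arXiv:2110.02320.

\bibitem{CRS} C. Correa, T. Russo and J. Somaglia, \emph{Small semi-Eberlein compacta and inverse limits}, arXiv:2101.08820.

\bibitem{FGMZ} M. Fabian, G. Godefroy, V. Montesinos and V. Zizler, \emph{Inner characterizations of weakly compactly generated Banach spaces and their relatives}, J. Math. Anal. Appl. 297 (2004), 419--455.

\bibitem{FM} M. Fabian and V. Montesinos, \emph{WCG spaces and their subspaces grasped by projectional skeletons}, Funct. Approx. Comment. Math. 59 (2018), 231--250.

\bibitem{F87} V. Farmaki, \emph{The structure of Eberlein, uniformly Eberlein and Talagrand compact spaces in $\Sigma(\er^\Gamma)$}, Fund. Math. 128 (1987), 15--28.

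\bibitem{K00} O. F. K. Kalenda, \emph{Valdivia compact spaces in topology and Banach space theory}, Extracta Math. 15 (2000), 1--85.

\bibitem{Ku07} W. Kubi\'s, \emph{Linearly ordered compacta and Banach spaces with a projectional resolution of the identity}, Topology Appl. 154 (2007), 749--757.

\bibitem{Ku09} W. Kubi\'s, \emph{Banach spaces with projectional skeletons}, J. Math. Anal. Appl. 350 (2009), 758--776.

\bibitem{KL} W. Kubi\'s and A. Leiderman, \emph{Semi-Eberlein spaces}, Topology Proc. 28 (2004), 603--616.

\bibitem{KM} W. Kubi\'s and H. Michalewski, \emph{Small Valdivia compact spaces}, Topology Appl. 153 (2006), 2560--2573.

\bibitem{M87} S. Mercourakis, \emph{On weakly countably determined Banach spaces}, Trans. Amer. Math. Soc. 300 (1987), 307--327.

\bibitem{S84} G. A. Sokolov, \emph{On some classes of compact spaces lying in $\Sigma$-products}, Comment. Math. Univ. Carolin. 25 (1984), 219--231.

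\end{thebibliography}

\end{document}
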